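# Positive, conservative and entropic spectral schemes for the Boltzmann equation: a Lagrange multiplier approach with error estimates uniform in time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct fully discrete Fourier spectral schemes for the spatially homogeneous hard-sphere Boltzmann equation. They are nonnegative, conserve mass, momentum and energy, and satisfy an H-theorem for every time step. Each step consists of an explicit Runge–Kutta predictor of arbitrary order $k$ and a KKT corrector that is pointwise apart from six scalar multipliers. For smooth data with Gaussian decay, we prove that the schemes converge to the solution on $\mathbb R^3$ uniformly for $0\le t<\infty$, with spectral accuracy in velocity and with every order below $k$ in time. The data may be far from equilibrium and may vanish on open sets.

**Key words.** Boltzmann equation; spectral method; positivity; H-theorem; KKT conditions; error analysis

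**AMS subject classifications.** 65M70; 65M15; 35Q20

## 1. Introduction

A spatially homogeneous gas of hard spheres is described by
$$
\partial_tF=Q(F,F),\qquad Q(f,g)=Q^+(f,g)-f\,\nu[g],\qquad v\in\mathbb R^3, \tag{1.1}
$$
where $\nu[g]=|\cdot|*g$ and
$$
Q^+(f,g)(v)=\frac1{4\pi}\int_{\mathbb R^3}\int_{S^2}|v-v_*|f(v')g(v_*')\,d\omega\,dv_*,\qquad v',v_*'=\frac{v+v_*}2\pm\frac{|v-v_*|}2\omega .
$$
Let $\varphi=(1,v,|v|^2)$ and $M=(2\pi)^{-3/2}e^{-|v|^2/2}$. Throughout, the initial datum $F_0$ is smooth with bounded derivatives of all orders, and
$$
0\le F_0\le Ce^{-c|v|^2},\qquad \int F_0\varphi=\int M\varphi . \tag{1.2}
$$
The second condition is a normalization. The solution is nonnegative, $\int F\varphi$ is constant, and $H(t)=\int F\log(F/M)$ decreases to zero.

Fourier spectral methods [20], in particular the fast method of [17], are standard deterministic solvers for (1.1). They lose all of these properties except conservation of mass. It is a long-standing problem to restore the remaining properties while provably retaining spectral accuracy; see the discussions in [4, 6, 19].

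Several parts of this problem have been solved.

- Convergence to the periodized equation, whose equilibria are constants, is proved in [9, 14].
- Conservation is enforced by Lagrange multipliers in [11, 19]. For the semi-discrete method of [11], Alonso, Gamba and Tharkabhushanam [1] prove error estimates, time-uniform bounds and relaxation to the Maxwellian. Its solutions can be negative, so it has no H-theorem.
- Gui, He and Liu [13] prove whole-space error estimates, growing exponentially in time, for a semi-discrete method that does not conserve the invariants exactly. They leave open the analysis of its multiplier-corrected version.
- The entropic Fourier method [4] has positivity, mass conservation and an H-theorem, but is of second order. Outside the Fourier framework, discrete velocity models with high-order consistency are constructed in [3].

The closest work is that of Cai, Lin and Lin [6]. They prove that a positive and moment-preserving projection of a given function is spectrally accurate, and they combine it with the entropy fix of [5] in computations. The accuracy of the resulting Boltzmann solver is observed numerically. The analysis in [5] concerns one time step of a semi-discrete system that is already positive and entropic.

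Our starting point is the approach of Cheng and Shen [8] to bound preservation for parabolic equations. They follow a standard predictor by a KKT corrector, with a pointwise multiplier for the bound and a scalar multiplier for the mass. The signs of the multipliers then control the correction. We use this construction with one pointwise multiplier, five multipliers for the collision invariants and one for the entropy. The schemes preserve the full structure unconditionally (Theorem 3.1). With time step $\tau$, $2N+1$ modes per direction and a suitable velocity cutoff, they satisfy
$$
\sup_{n\ge0}\|f^n-F(t_n)\|\le(\tau^k+N^{-p})^{1-\eta}
$$
for any fixed $p,\eta>0$, once $\tau$ and $N^{-1}$ are small (Theorem 4.1 and Remark 4.1). To our knowledge, no spectral method with all these properties was previously proved to converge, even on a finite time interval.

The error analysis in [8] tests the corrector with an approximation of the exact solution. Here the entropy constraint depends on the numerical solution, so the exact solution need not be admissible. Moreover, Gronwall's lemma cannot give a bound for all times. We instead construct an admissible state whose distance from the predictor is $\tau$ times the sum of a consistency error and a *small* multiple of the current error. The decay of the linearized Boltzmann semigroup then absorbs the corrections.

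Section 2 defines the schemes. Section 3 contains the stability results, and Section 4 the error estimate. Section 5 discusses their scope.

## 2. Structure-preserving schemes

### 2.1. Velocity discretization

Let $L\ge3$, let $h=6L/(2N+1)\le1$, and let $B_L$ be the closed ball of radius $L$. The unknowns are values on $\Sigma_h=h\mathbb Z^3\cap B_L$. With $\langle v\rangle=(1+|v|^2)^{1/2}$, set
$$
(g,g')_h=h^3\sum_{\Sigma_h}gg',\quad \|g\|^2=(g,g)_h,\quad \|g\|_1=(|g|,1)_h,\quad \|g\|_w=\|\langle v\rangle^5g\|.
$$
Let $Ig$ be the trigonometric interpolant on $[-3L,3L]^3$ of the extension of $g$ by zero.

The Carleman representation reads
$$
\begin{aligned}
Q^+(f,g)(v)&=\frac1{2\pi}\int_{S^2}\int_{\mathbb R}\int_{\omega^\perp}|\rho|f(v+\rho\omega)g(v+y)\,dy\,d\rho\,d\omega,\\
\nu[g](v)&=\frac1{2\pi}\int_{S^2}\int_{\mathbb R}\int_{\omega^\perp}|\rho|\,g(v+\rho\omega+y)\,dy\,d\rho\,d\omega .
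\end{aligned}\tag{2.1}
$$
Following [17], we restrict these integrals to $|\rho|,|y|\le R=2L+1$. We replace $d\omega$ by a quadrature with $O(J^2)$ nodes $\omega_j$ and positive weights $w_j$ that is exact for polynomials of degree at most $J$. Denote the resulting operators by $Q_J^+$ and $\nu_J$; the index $J=\infty$ means exact angular integration. Define
$$
Q_h(g,g')=Q_J^+(Ig,Ig')-g\,\nu_J[Ig']\quad\text{on }\Sigma_h,\qquad Q_h(g)=Q_h(g,g).
$$
On Fourier modes,
$$
Q_J^+(e^{il\cdot v},e^{im\cdot v})=\beta_J(l,m)e^{i(l+m)\cdot v},\qquad \nu_J[e^{im\cdot v}]=\beta_J(m,m)e^{im\cdot v},
$$
where
$$
\beta_J(l,m)=\frac1{2\pi}\sum_jw_jA(l\cdot\omega_j)B(|m\times\omega_j|),\tag{2.2}
$$
$$
A(x)=\int_{-R}^R|\rho|e^{i\rho x}d\rho,\qquad B(x)=\int_{y\in\mathbb R^2,\,|y|\le R}e^{ixy_1}dy .
$$
One evaluation of $Q_h$ therefore takes $O(J^2N^3\log N)$ operations.

### 2.2. A class of predictor-corrector schemes

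Set
$$
\mathcal A=\{g\ge0:(g,\varphi)_h=(M,\varphi)_h\},\qquad \mathcal H(g)=\big(g\log(g/M)-g+M,1\big)_h .
$$
On $\mathcal A$, the functional $\mathcal H$ differs from $(g\log g,1)_h$ by a constant. Fix $\kappa\in[0,h]$ and an explicit Runge–Kutta method of order $k\ge1$. Let $f^0$ be the point of $\mathcal A$ nearest to $F_0$ in $\|\cdot\|_w$.

**Step 1 (predictor).** Compute $\tilde f^{n+1}=\Psi(f^n)$, where $\Psi$ is one Runge–Kutta step of size $\tau$ for $g'=Q_h(g)$.

**Step 2 (corrector).** If $f^n=M$, put $f^{n+1}=M$. Otherwise find grid functions $f^{n+1},\lambda$ and multipliers $\xi\in\mathbb R^5$, $\mu\in\mathbb R$ such that
$$
\begin{gathered}
\langle v\rangle^{10}\frac{f^{n+1}-\tilde f^{n+1}}\tau=\lambda+\xi\cdot\varphi-\mu\log\frac{f^{n+1}}M,\\
\lambda\ge0,\quad f^{n+1}\ge0,\quad\lambda f^{n+1}=0,\qquad (f^{n+1},\varphi)_h=(f^n,\varphi)_h,\\
\mu\ge0,\qquad G:=\frac{\mathcal H(f^n)}{1+\kappa\tau}-\mathcal H(f^{n+1})\ge0,\qquad\mu G=0 .
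\end{gathered}\tag{2.3}
$$
If $\mu=0$ the logarithm is omitted. If $\mu>0$ we require $f^{n+1}>0$.

**Remark 2.1.** For given $(\xi,\mu)$ the nodes decouple. When $\mu=0$ we obtain the cut-off
$$
f^{n+1}=\big(\tilde f^{n+1}+\tau\langle v\rangle^{-10}\xi\cdot\varphi\big)_+.
$$
When $\mu>0$, each nodal value solves a monotone scalar equation. The six numbers $(\xi,\mu)$ maximize a concave dual function, whose evaluation does not involve the collision operator.

## 3. Stability results

### 3.1. Unconditional preservation of the structure

Let $\mathcal A_n=\{z\in\mathcal A:(1+\kappa\tau)\mathcal H(z)\le\mathcal H(f^n)\}$.

**Theorem 3.1.** *For every $\tau>0$, the scheme determines a unique sequence $(f^n)$. It is nonnegative, conserves $(f^n,\varphi)_h$, and satisfies*
$$
(1+\kappa\tau)\mathcal H(f^{n+1})\le\mathcal H(f^n),\qquad \|f^n-M\|_1^2\le2(M,1)_h(1+\kappa\tau)^{-n}\mathcal H(f^0).
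$$
*Moreover,*
$$
\|f^{n+1}-\tilde f^{n+1}\|_w^2+\|f^{n+1}-z\|_w^2\le\|z-\tilde f^{n+1}\|_w^2\qquad\forall z\in\mathcal A_n. \tag{3.1}
$$

*Proof.* If $f^n=M$, then $\mathcal A_n=\{M\}$ and there is nothing to prove. Otherwise $\mathcal A_n$ is compact and convex, and $M$ is a Slater point. Hence $\|z-\tilde f^{n+1}\|_w^2/(2\tau)$ has a minimizer on $\mathcal A_n$. For suitable $\xi$ and $\mu\ge0$, it also minimizes the Lagrangian over $z\ge0$. The nodal optimality conditions give (2.3).

Conversely, suppose (2.3) holds and $z\in\mathcal A_n$. Complementarity and convexity of $\mathcal H$ give
$$
\big(\langle v\rangle^{10}(f^{n+1}-\tilde f^{n+1}),z-f^{n+1}\big)_h\ge\tau(\lambda,z)_h+\tau\mu\big(\mathcal H(f^{n+1})-\mathcal H(z)\big)\ge0 .
$$
This proves (3.1) and uniqueness. The $\ell^1$ bound follows from Pinsker's inequality. ∎

### 3.2. Setting for the error analysis

Write $F(\infty)=M$. For $t\in[0,\infty]$ define
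$$
K^+(t)u=2Q^+(u,F(t)),\quad K(t)u=K^+(t)u-F(t)\nu[u],\quad\mathcal L(t)=K(t)-\nu[F(t)].
$$
We abbreviate $K=K(\infty)$ and $\mathcal L=\mathcal L(\infty)$, and let $L^1_q=L^1(\langle v\rangle^qdv)$. We use the following known results.

**(F1)** The solution has a Gaussian upper bound [10] and bounded Sobolev norms of every order [18], uniformly in time. By interpolation and (1.1), there is $\gamma\in(0,1/8]$ such that every derivative of $F$ in $(t,v)$ is bounded by a constant times $e^{-2\gamma|v|^2}$.

**(F2)** For $t\ge1$, $F(t,v)\ge ce^{-C|v|^2}$ [21].

**(F3)** $\|F(t)-M\|_{L^1}\le Ce^{-ct}$ [16]. By (F1), the same holds in $L^1_4$.

**(F4)** Under (F1) and (F2), for each $\alpha>0$ there is $c_\alpha>0$ such that $-H'(t)\ge c_\alpha H(t)^{1+\alpha}$ for $t\ge1$ [22, Theorem 4.1].

**(F5)** $\mathcal L$ generates a strongly continuous semigroup on $L^1_3$, and $\|e^{t\mathcal L}u\|_{L^1_3}\le Ce^{-ct}\|u\|_{L^1_3}$ whenever $\int u\varphi=0$. This is [12, Theorem 4.2] for functions independent of position.

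**(F6)** $\mathcal L$ has a spectral gap in $L^2(M^{-1})$ [7]:
$$
\int \frac{u\,\mathcal Lu}M\le-c\int \frac{u^2}M+C\Big|\int u\varphi\Big|^2 .
$$

Since $F$ is bounded and has fixed mass and energy, we also have
$$
c\langle v\rangle\le\nu[F(t)]\le C\langle v\rangle,\qquad\int F(t)\varphi\varphi^T\ge c\,\mathrm{Id}. \tag{3.2}
$$
Since $Q^+(F,F)\ge0$,
$$
F(t',v)\ge e^{-C\langle v\rangle(t'-t)}F(t,v)\qquad(t'\ge t). \tag{3.3}
$$

Fix $s\ge1$ and $\eta\in(0,1)$, and put $C_0=2\gamma^{-1/2}$. From now on $\varepsilon$ is sufficiently small and
$$
\tau^k\le\varepsilon,\quad h^s\le\varepsilon,\quad J^{-s}\le\varepsilon,\qquad C_0|\log\varepsilon|^{1/2}\le L\le|\log\varepsilon|^{3/4}. \tag{3.4}
$$
The proof uses two auxiliary scales,
$$
\sigma=\varepsilon^\alpha,\qquad\delta=\sigma^{1/5},\qquad\alpha=\min\Big\{\frac\eta9,\frac1{4s},\frac1k,\frac1{40}\Big\}.
$$
Thus $h,J^{-1}\le\sigma^4$, $\tau\le\sigma$ and $\varepsilon\le\sigma^{40}$.

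**Convention on constants.** The constants $c,C$ depend only on $F_0,s,\eta$ and the Runge–Kutta method. In particular, **they do not depend on $L$**. In contrast, $X\lesssim Y$ and $X=O(Y)$ mean $|X|\le CL^CY$. For grid functions, $O(\cdot)$ refers to $\|\cdot\|$ unless the statement is pointwise. We write $o(1)$ for a quantity tending to zero with $\varepsilon$, uniformly in all other parameters and in time. Note that $|\log\varepsilon|\lesssim1$ and $O(\delta)=o(1)$.

Two consequences of (3.4) will be used repeatedly.

- For $|v|\ge L-1$, each derivative of $F$ or $M$ is bounded by $C\varepsilon^2e^{-\gamma|v|^2}$.
- By Poisson summation, the trapezoidal rule on $h\mathbb Z^3$ has error at most $C_rh^r\|D^r\psi\|_{L^1}$ for $r\ge4$. Taking $r$ large, this error is $O(\varepsilon^2)$ for smooth integrands varying on scale $\sigma$.

We need two extensions of a grid function $g$. Let $Eg$ be constant on the cube of side $h$ around each node, and zero outside the union $\Omega_h$ of these cubes. Then $B_{L-h}\subset\Omega_h\subset B_{L+h}$. Next, fix $\varrho\in C_c^\infty(B_1)$ with integral one and vanishing moments of orders $1,\dots,\lceil1/\alpha\rceil$, and set
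$$
\mathcal Rg(v)=h^3\sum_{v_j\in\Sigma_h}g(v_j)\,\sigma^{-3}\varrho\big((v-v_j)/\sigma\big).
$$
Then $\|\mathcal Rg\|_{L^2}\le C\min\{\|g\|,\sigma^{-3/2}\|g\|_1\}$, and $\mathcal RF(t)=F(t)+O(\varepsilon)$ pointwise. Finally, define on $\Sigma_h$
$$
\mathcal L_h(t)g=K(t)\mathcal Rg-\nu[F(t)]g,\qquad\mathcal L_h=\mathcal L_h(\infty),\qquad|g|_M=\|M^{-1/2}g\| .
$$

### 3.3. The linearized operator

Put $x=v'-v$ and $\omega=x/|x|$. By (2.1), $K^+(t)$ and $K(t)$ have the kernels
$$
\mathsf k_t^+(v,v')=\frac2{\pi|x|}\int_{\omega^\perp}F(t,v+y)\,dy,\qquad\mathsf k_t=\mathsf k_t^+-F(t,v)|x| .
$$
The kernel of $\tilde K=M^{-1/2}KM^{1/2}$ is
$$
c|x|^{-1}e^{-((v\cdot\omega)^2+(v'\cdot\omega)^2)/4}-|x|\sqrt{M(v)M(v')}.
$$
On $B_{L+1}\times B_{L+1}$, all three kernels satisfy $|\mathsf k|\lesssim|x|^{-1}$ and $|\nabla\mathsf k|\lesssim|x|^{-2}$. In particular, their $L^2$ norms in either variable are $O(1)$.

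Let $\mathsf k^\flat$ be $\mathsf k$ times a smooth cutoff with values in $[0,1]$ that vanishes for $|x|\le\delta^2$ and equals one for $|x|\ge2\delta^2$. Then
$$
|\mathsf k^\flat|\lesssim\delta^{-2},\qquad|\nabla\mathsf k^\flat|\lesssim\delta^{-4},\qquad\|(\mathsf k-\mathsf k^\flat)(v,\cdot)\|_{L^2}\lesssim\delta. \tag{3.5}
$$
Both extensions move the mass of each node by at most $\sigma=\delta^5$. Hence, for $v\in\Sigma_h$, $|\bar v-v|\le h$ and $u\in\{Eg,\mathcal Rg\}$,
$$
\int\mathsf k(\bar v,v')u(v')\,dv'=(\mathsf k^\flat(v,\cdot),g)_h+O(\delta\|g\|). \tag{3.6}
$$

**Lemma 3.2.** *For every grid function $g$ and every $t\in[0,\infty]$,*
$$
\|K(t)\mathcal Rg\|\lesssim\|Eg\|_{L^1}+\delta\|g\|, \tag{3.7}
$$
$$
\|E\mathcal L_h(t)g-\mathcal L(t)Eg\|_{L^1_3}+|(\mathcal L_h(t)g,\varphi)_h|\le\frac CL\|Eg\|_{L^1_3}+O(\delta\|g\|), \tag{3.8}
$$
$$
|K\mathcal Rg|\lesssim M^{1/2}|g|_M\ \text{ on }\Sigma_h,\qquad(g/M,\mathcal L_hg)_h\le-c|g|_M^2+C|(g,\varphi)_h|^2. \tag{3.9}
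$$

*Proof.* Estimate (3.7) follows from (3.6) and Minkowski's inequality.

For (3.8), the contribution of $\Omega_h$ to the first term is $O(\delta\|g\|)$, by (3.6) and the Lipschitz continuity of $\nu[F]$. It remains to bound $K(t)Eg$ outside $B_{L-h}$. The part $F\nu[Eg]$ contributes $O(\varepsilon\|g\|)$.

For the gain part, use the weak form of $Q^+$. Fix $|v|\le L+h$ and $v_*$. As the collision direction ranges over the sphere, $|v'|^2$ is uniformly distributed on a subinterval of $[0,|v|^2+|v_*|^2]$ of length $|v+v_*||v-v_*|$. Since $4Lh\le1$, the fraction of directions with $|v'|\ge L-h$ is at most
$$
\frac{\langle v_*\rangle^2}{|v+v_*||v-v_*|}.
$$
This fraction vanishes unless $\langle v\rangle\langle v_*\rangle\ge L/2$, because $\langle v'\rangle\le\langle v\rangle\langle v_*\rangle$. Therefore
$$
\int_{|v|\ge L-h}Q^+(|Eg|,F)\langle v\rangle^3\le\frac2L\int|Eg(v)|\langle v\rangle^4\int\frac{F(v_*)\langle v_*\rangle^6}{|v+v_*|}\,dv_*\,dv\le\frac CL\|Eg\|_{L^1_3}.
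$$
The moment bound in (3.8) now follows from $\int\varphi\,\mathcal L(t)Eg=0$ and the inequality $|(g',\varphi)_h|\le2|\int\varphi\,Eg'|$, valid for all grid functions $g'$.

For (3.9), let $q=M^{-1/2}g$. The function $M^{-1/2}\mathcal Rg$ differs from $\mathcal Rq$ by $O(\sigma\|q\|)$ in $L^2$. By (3.6),
$$
(M^{-1/2}K\mathcal Rg)(v)=(\tilde KEq)(\bar v)+O(\delta\|q\|).
$$
This gives the first inequality. With $u=M^{1/2}Eq$, it also gives
$$
(g/M,\mathcal L_hg)_h=\int u\,\mathcal Lu/M+O(\delta\|q\|^2).
$$
Since $\int u\varphi=(g,\varphi)_h+O(h\|q\|)$, the second inequality follows from (F6). ∎

### 3.4. Consistency of the predictor

The next lemma compares the Fourier method with $\mathcal L_h(t)$ on arbitrary grid functions. It uses a discrete form of the smoothing property of the gain term [15].

**Lemma 3.3.** *Uniformly in $t$,*
$$
\|Q_h(g,g')\|\lesssim\|g\|\|g'\|,\qquad Q_h(F)=Q(F,F)+O(\varepsilon), \tag{3.10}
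$$
$$
Q_h(F+g)-Q_h(F)=\mathcal L_h(t)g+O(\delta\|g\|+\|g\|^2). \tag{3.11}
$$

*Proof.* **The bilinear bound.** On the periodic cube, only the values of $Ig$ and $Ig'$ in $B_{9L}$ enter $Q_J^+$. For fixed $\omega$, the line integral is bounded by a function of the component of $v$ in $\omega^\perp$, with $L^2(\omega^\perp)$ norm $O(\|g\|)$. The plane integral is bounded by a function of $v\cdot\omega$, with $L^2(\mathbb R)$ norm $O(\|g'\|)$. Their product has $L^2$ norm $O(\|g\|\|g'\|)$, and we sum over the positive weights.

The result has degree at most $2N$ in each variable, so sampling increases its norm by at most $\sqrt8$. The loss term is controlled by $|\nu_J[Ig']|\lesssim\|g'\|$.

**Consistency.** For periodizations of functions supported in $B_{L+1}$, the operators $Q_\infty^+,\nu_\infty$ agree with $Q^+,\nu$ on $B_L$. Indeed, the truncation at $R$ removes nothing, and no periodic copy is reached because $L+\sqrt2R<5L-1$.

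Let $F^c$ be a smooth cutoff of $F$, equal to $F$ on $B_{L-1}$ and supported in $B_L$. Its Fourier coefficients satisfy $\sum_l\langle l\rangle^r|\hat F^c_l|\lesssim1$ for each fixed $r$. Thus the Fourier coefficients of $IF^c-F^c$ have absolute sum $O(\varepsilon)$.

The $r$th angular derivatives of the integrand in (2.2) are $O((1+|l|+|m|)^r)$. Jackson's approximation theorem on the sphere and positivity of the weights give
$$
|\beta_J|\lesssim1,\qquad|\beta_J-\beta_\infty|(l,m)\lesssim\big((1+|l|+|m|)/J\big)^r. \tag{3.12}
$$
Summing over modes with $r\ge s$ proves the second part of (3.10). It also shows that $\nu_J[IF]=\nu[F]+O(\varepsilon)$ pointwise on $B_L$.

**Linearization.** Up to $O(\varepsilon\|g\|+\|g\|^2)$, the left side of (3.11) equals $T_JIg-\nu[F]g$, where
$$
T_J=\sum_l\hat F_l^c\,e^{il\cdot v}\,\Gamma_J(l,D),\qquad\Gamma_J(l,m)=\beta_J(l,m)+\beta_J(m,l)-\beta_J(m,m),
$$
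and $D=-i\nabla$. On the other hand, $K(t)\mathcal Rg=T_\infty\mathcal Rg+O(\varepsilon\|g\|)$.

The part of the periodization of $\mathcal Rg$ of degree at most $N$ is $\hat\varrho(\sigma D)Ig$. Its other Fourier coefficients have absolute sum $O(\sigma^{-3}(h/\sigma)^r\|g\|)$, which is $O(\varepsilon\|g\|)$ for large $r$. By the discrete Parseval identity, it is enough to prove
$$
\sup_m|\Gamma_J(l,m)-\hat\varrho(\sigma m)\Gamma_\infty(l,m)|\lesssim\delta\langle l\rangle . \tag{3.13}
$$

For $|m|\le\sigma^{-1/2}$, this follows from (3.12) with $r=1$ and $|1-\hat\varrho(\sigma m)|\le C\sigma^{1/2}$.

For $|m|>\sigma^{-1/2}$, put $x=\omega\cdot m/|m|$. Each term of $\Gamma_J$ or $\Gamma_\infty$ contains a factor $A(m\cdot\omega)$ or $B(|m\times\omega|)$. Since $|A(y)|+|B(y)|\lesssim(1+|y|)^{-1}$, this factor is $O(\sigma^{1/4})$ unless $\min\{x^2,1-x^2\}\le\sigma^{1/2}$.

The indicator of this exceptional set is at most $C((1-x^2)^d+x^{2d})$ with $d=\lceil\sigma^{-1/2}\rceil$. This polynomial has degree at most $J$ and integral at most $Cd^{-1/2}$. The exceptional set therefore has measure at most $C\sigma^{1/4}$, both for $d\omega$ and for the quadrature. Hence both terms in (3.13) are $O(\sigma^{1/4})$. ∎

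Write $t_n=n\tau$, $F^n=F(t_n)$, and
$$
e^n=f^n-F^n,\qquad X_n=\|Ee^n\|_{L^1_3},\qquad Y_n=\|e^n\| .
$$
By (3.2), $F_0(1+\vartheta\cdot\varphi)\in\mathcal A$ for some $\vartheta=O(\varepsilon)$. This and conservation give
$$
\|e^0\|_w\lesssim\varepsilon,\qquad|(e^n,\varphi)_h|\lesssim\varepsilon\quad\text{for all }n. \tag{3.14}
$$

By (3.10), $F$ solves $g'=Q_h(g)$ with defect $O(\varepsilon)$, and the Runge–Kutta local error for this quadratic equation is $O(\tau^{k+1})$. Thus $\Psi(F^n)=F^{n+1}+O(\tau\varepsilon)$. Also, the map $g\mapsto\Psi(g)-g-\tau Q_h(g)$ has Lipschitz constant $O(\tau^2)$ on bounded sets. If $Y_n\le\varepsilon^{4/5}$, it follows from (3.11) and (3.8) that
$$
\tilde f^{n+1}=F^{n+1}+e^n+\tau\mathcal L_h(t_n)e^n+\tau O(\delta Y_n+\varepsilon), \tag{3.15}
$$
$$
|(\tilde f^{n+1}-f^n,\varphi)_h|\le C\tau L^{-1}X_n+\tau O(\delta Y_n+\varepsilon). \tag{3.16}
$$

### 3.5. Stability uniformly in time

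**Proposition 3.4.** *Let $\varepsilon_*\ge\varepsilon$. Suppose that, for $n<n_1$,*
$$
e^{n+1}=e^n+\tau\mathcal L_h(t_n)e^n+\tau r^n,\qquad\|r^n\|_w\le CL^{-1}X_n+O(\delta Y_n+\varepsilon_*). \tag{3.17}
$$
*If $\varepsilon$ is small enough, independently of $n_1$, then $Y_n\le\sigma^{-1}\varepsilon_*$ for $n\le n_1$.*

*Proof.* Let $\bar X_n=\max_{j\le n}X_j$. By (3.2) and (3.7),
$$
Y_{n+1}\le(1-c\tau)Y_n+\tau O(X_n+\delta Y_n+\varepsilon_*).
$$
Absorbing the term $\delta Y_n$ and summing gives $Y_n\lesssim\bar X_n+\varepsilon_*$.

By Cauchy–Schwarz, $\|Eg\|_{L^1_3}\le C\|g\|_w$ with $C$ independent of $L$. This is the reason for the weight in (2.3). Using (3.8) and $O(\delta)\le L^{-1}$, we obtain
$$
Ee^{n+1}=Ee^n+\tau\mathcal L(t_n)Ee^n+\tau\bar r^n,\qquad\|\bar r^n\|_{L^1_3}\le CL^{-1}\bar X_n+O(\varepsilon_*). \tag{3.18}
$$
The operator $Q$ is bounded from $L^1_{q+1}\times L^1_{q+1}$ to $L^1_q$, and $Ee^n$ is supported in $B_{L+1}$. Hence $\bar X_{n+1}\le(1+CL\tau)\bar X_n+\tau O(\varepsilon_*)$.

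By (F3), there is $n_0$ with $t_{n_0}\le C\log L$ such that $\|F(t)-M\|_{L^1_4}\le L^{-2}$ for $t\ge t_{n_0}$. For $n\le\min\{n_0,n_1\}$, Gronwall's lemma gives $\bar X_n\lesssim e^{CL\log L}\varepsilon_*$.

For $n\ge n_0$ we have
$$
\|(\mathcal L(t_n)-\mathcal L)Ee^n\|_{L^1_3}\le CL^{-1}X_n,\qquad\|(e^{\tau\mathcal L}-1-\tau\mathcal L)Ee^n\|_{L^1_3}\le C\tau^2L^2X_n .
$$
So (3.18) remains true with $1+\tau\mathcal L(t_n)$ replaced by $e^{\tau\mathcal L}$. By (3.14), the component of $Ee^n$ in $\ker\mathcal L$ is $O(\varepsilon)$. Apply the discrete Duhamel formula and (F5) to the component with zero moments. This gives
$$
\bar X_n\le C\bar X_{n_0}+CL^{-1}\bar X_n+O(\varepsilon_*).
$$
For large $L$ the middle term is absorbed. Hence $Y_n\lesssim e^{CL\log L}\varepsilon_*$ for all $n\le n_1$. The claim follows because $L\log L=o(|\log\varepsilon|)$. ∎

## 4. Error estimate

**Theorem 4.1.** *Let $F_0$ be smooth with bounded derivatives and satisfy (1.2). Fix an explicit Runge–Kutta method of order $k$, and let $s\ge1$ and $\eta\in(0,1)$. There is $\varepsilon_0>0$ such that, whenever $\varepsilon\le\varepsilon_0$, (3.4) holds and $\kappa\in[0,h]$, the scheme of Section 2 satisfies*
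$$
\sup_{n\ge0}\|f^n-F(t_n)\|_w\le\varepsilon^{1-\eta}.
$$

By (3.1) and (3.15), hypothesis (3.17) holds at step $n$ if we can find $z\in\mathcal A_n$ with
$$
\|z-\tilde f^{n+1}\|_w\le C\tau L^{-1}X_n+\tau O(\delta Y_n+\varepsilon_*). \tag{4.1}
$$
We construct $z$ in two ways, according to the size of $H(t_{n+1})$. These states appear only in the proof.

### 4.1. Local bounds in terms of the entropy

Let $u=F-M$ and $\Phi(x)=x^2/(x+M)$ for $x\ge0$. At each velocity, $\Phi$ is increasing and convex, with $\Phi(x)\le x$ and $\Phi(x+y)\le2\Phi(x)+2\Phi(y)$. Moreover,
$$
\tfrac14\Phi(|f-M|)\le(\sqrt f-\sqrt M)^2\le f\log(f/M)-f+M\le(f-M)^2/M. \tag{4.2}
$$
Let $U(t,v)$ be $\varepsilon$ plus the mean of $|u|$ over $(t+\sigma,t+2\sigma)\times(v+B_\sigma)$.

**Lemma 4.2.** *For $t\in[t_n,t_{n+1}]$, $|\bar v-v|\le\sigma$ and $j+|i|\le2$,*
$$
|\partial_t^j\partial_v^iu(t,\bar v)|\le C\sigma^{-j-|i|}U(t,v),\qquad\int_{B_{L+1}}\Phi(U(t,\cdot))\lesssim H(t_{n+1})+\varepsilon. \tag{4.3}
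$$
*If also $Y_n\le1$, then*
$$
\|u(t)\|_{L^\infty}^2\lesssim\sigma^{-3}\big(H(t_{n+1})+\varepsilon\big),\qquad\mathcal H(f^n)\lesssim H(t_{n+1})+\varepsilon+Y_n. \tag{4.4}
$$

*Proof.* Rescale $[t,t+2\sigma]\times(v+B_\sigma)$ to unit size. By (F1), the rescaled function is within $C\varepsilon$ in $C^2$ of its Taylor polynomial of degree $\lceil1/\alpha\rceil$. Equivalence of norms on polynomials gives the first bound in (4.3).

On $B_{L+1}$, the Maxwellian changes by at most a factor two over distances $\sigma$. Jensen's inequality, (4.2) and monotonicity of $H$ then give the second bound, since $t+\sigma\ge t_{n+1}$.

For the first bound in (4.4), average $|u(t,\bar v)|^2\le CU(t,v)^2\le C\Phi(U(t,v))$ over $v\in\bar v+B_\sigma$ when $\bar v\in B_L$. Outside $B_L$, use the tail bound.

For the last bound, consider separately the nodes where $f^n\le2M$ and where $f^n>2M$. In both cases the entropy density is at most
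$$
C(L^2+|e^n|)\,\Phi(|f^n-M|)\lesssim\Phi(|u(t_n)|)+|e^n|+|e^n|^2 .
$$
Sum over the nodes and apply (4.3) on each cell. ∎

### 4.2. An admissible state away from equilibrium

**Lemma 4.3.** *If $Y_n\le\varepsilon^{4/5}$, there is $z\in\mathcal A$ satisfying (4.1) with $\varepsilon_*=\varepsilon$ and*
$$
z\ge(1-CL\tau)f^n. \tag{4.5}
$$

*Proof.* Write $e=e^n$ and $Y=Y_n$, and let $\mathsf k^\flat\ge0$ be the truncation of $\mathsf k^+_{t_n}$. Since $f^n\ge0$, the negative part $e_-$ satisfies $0\le e_-\le F^n$. We first transfer this inequality to the continuum.

Take a smooth nonnegative partition of unity $\zeta_i(v)=\zeta(v/\sigma-i)$, $i\in\mathbb Z^3$, with $\zeta$ compactly supported. Set
$$
x_i=\frac{(\zeta_i,e_-)_h}{(\zeta_i,F^n)_h}\in[0,1],\qquad P=F^n\sum_ix_i\zeta_i,
$$
with $0/0=0$. Then $0\le P\le F^n$ on $\mathbb R^3$, and $P$ is supported in $B_{L+1}$.

Poisson summation and the tail bound give $\sum_i|x_i\int\zeta_iF^n-(\zeta_i,e_-)_h|\lesssim\varepsilon^2$. Consequently $\|P\|_{L^1}\lesssim Y+\varepsilon$. By (3.5), at every node,
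$$
V(v):=\int\mathsf k^\flat(v,v')P(v')\,dv'=(\mathsf k^\flat(v,\cdot),e_-)_h+O(\delta Y+\varepsilon).
$$
Together with (3.6), this gives
$$
K^+(t_n)\mathcal Re\ge-V-O(\delta Y+\varepsilon)\quad\text{on }\Sigma_h. \tag{4.6}
$$
Since $\|D^9P\|_{L^\infty}\le C\sigma^{-9}$, the Gagliardo–Nirenberg inequality gives $\|P\|_{L^\infty}\le C\sigma^{-9/4}\|P\|_{L^1}^{3/4}$. Thus, on $\Sigma_h$,
$$
Q^+(P,P)\lesssim\sigma^{-9/2}\varepsilon^{6/5}\le\varepsilon .
$$

Let $t\in[t_n,t_{n+1}]$ and $q=e^{-CL\tau}$. By (3.3), $F(t)\ge qP$, so $Q^+(F-qP,F-qP)\ge0$. Expanding and using the symmetry of $Q^+$,
$$
Q^+(F,F)\ge qK^+(t)P-Q^+(P,P)\ge V-O(\delta Y+\varepsilon). \tag{4.7}
$$
In the last step we dropped the nonnegative singular part of the kernel. Replacing $t$ by $t_n$ and $q$ by $1$ in the remaining part costs $O(\tau\delta^{-2}\|P\|_{L^1})$.

Put $\Theta=\exp(-\int_{t_n}^{t_{n+1}}\nu[F]\,dt)\ge q$. Duhamel's formula gives $F^{n+1}-\Theta F^n\ge q\int_{t_n}^{t_{n+1}}Q^+(F,F)\,dt$. By (4.6) and (4.7), pointwise on $\Sigma_h$,
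$$
S:=F^{n+1}-\Theta F^n+\tau K^+(t_n)\mathcal Re\ge-\tau O(\delta Y+\varepsilon).
$$
Formula (3.15) can be rewritten as
$$
\tilde f^{n+1}=S+(\Theta-\tau\nu[\mathcal Re])f^n+\tau O(\delta Y+\varepsilon).
$$
Hence $z_0=S_++(\Theta-\tau\nu[\mathcal Re])f^n$ satisfies (4.5) and differs from $\tilde f^{n+1}$ by $\tau O(\delta Y+\varepsilon)$.

Finally, set $z=z_0(1+\vartheta\cdot\varphi)$ and choose $\vartheta$ to restore the moments. Since $z_0=F^{n+1}+O(Y+\varepsilon)$, its Gram matrix is uniformly positive definite by (3.2), and $\|\langle v\rangle^2z_0\|_w\le C$. By (3.16),
$$
|\vartheta|\le C\tau L^{-1}X_n+\tau O(\delta Y+\varepsilon).
$$
In particular $|\vartheta\cdot\varphi|\le\tau$. Both (4.1) and (4.5) follow. ∎

**Lemma 4.4.** *If $Y_n\le\sigma^{-1}\varepsilon$ and $H(t_{n+1})\ge\sigma^{-4}\varepsilon$, then the state $z$ of Lemma 4.3 belongs to $\mathcal A_n$.*

*Proof.* Let $b=\varepsilon$ if $t_n\ge1$, and $b=\sigma$ otherwise. For $t\in[t_n,t_{n+1}]$ we claim that
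$$
|\partial_tF|\le C\sigma^{-1}(F+b)\quad\text{on }B_{L+1}. \tag{4.8}
$$
This is immediate if $b=\sigma$. If $t\ge1$, the Taylor argument of Lemma 4.2, applied in time alone, gives $\sigma|\partial_tF(t)|\le C\sup_{[t-\sigma,t]}F+C\varepsilon$. By (3.3), the supremum is at most $CF(t)$.

**Reduction to the exact solution.** Let $\eta_b(x)=(x+b)\log(x+b)-x$. Since $-b/x\le(\eta_0-\eta_b)'(x)\le0$, conservation and (4.5) imply
$$
\mathcal H(z)-\mathcal H(f^n)\le(\eta_b(z)-\eta_b(f^n),1)_h+O(\tau b).
$$
Set $\Delta=F^{n+1}-F^n$, $F_\theta=F^n+\theta\Delta$ and $f_\theta=f^n+\theta(z-f^n)$. By (3.15) and (4.1), $d=z-f^n-\Delta$ is $O(\tau(Y_n+\varepsilon))$. The difference between the increments of $(\eta_b,1)_h$ along $f_\theta$ and along $F_\theta$ is
$$
\int_0^1\Big[(\log(f_\theta+b),d)_h+\Big(\log\frac{f_\theta+b}{F_\theta+b},\Delta\Big)_h\Big]d\theta .
$$
The first term is $O(\tau(Y_n+\varepsilon))$.

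For the second term, note that $|\log(x/y)|\lesssim|x-y|/y$ when $x\ge b$ and $b\le y\le C$. By (4.8) and (3.3), $|\Delta|\le C\tau\sigma^{-1}(F^{n+1}+b)$. Moreover,
$$
|f_\theta-F_\theta|\le|e^n|+|d|,\qquad\int_0^1\frac{F^{n+1}+b}{\theta F^{n+1}+b}\,d\theta\lesssim1 .
$$
So the second term is $O(\tau\sigma^{-1}(Y_n+\varepsilon))$. We have shown that
$$
\mathcal H(z)-\mathcal H(f^n)\le\int_{t_n}^{t_{n+1}}(\log(F+b),\partial_tF)_h\,dt+\tau O(b+\sigma^{-2}\varepsilon). \tag{4.9}
$$

**The case $t_n\ge1$.** The quadrature error in (4.9) must be estimated relative to $H$. Write $\log(F+\varepsilon)=\log(M+\varepsilon)+\psi$. The first summand contributes a quadrature error $O(\varepsilon)$, by Poisson summation. For the second, we claim that on the segment joining $v\in\Omega_h$ to the centre of its cell,
$$
|\nabla(\psi\,\partial_tu)|\lesssim\sigma^{-2}\Phi(U(t,v)). \tag{4.10}
$$
There are two cases, in both of which we use (4.3).

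- If $U\le cM$ with $c$ small, then $\psi=\log(1+u/(M+\varepsilon))$ satisfies $|\psi|+\sigma|\nabla\psi|\lesssim U/M$. The left side of (4.10) is then $O(\sigma^{-2}U^2/M)$.
- Otherwise $U\le C\Phi(U)$, $|\psi|\lesssim1$ and $|\nabla\psi|\lesssim1+\sigma^{-1}U/(F+\varepsilon)$. By (4.8), $|\partial_tu|\lesssim\sigma^{-1}\min\{U,F+\varepsilon\}$. The left side of (4.10) is then $O(\sigma^{-2}U)$.

This proves (4.10). Since $h\le\sigma^4$, integration and (4.3) give
$$
(\log(F+\varepsilon),\partial_tF)_h=H'(t)+\int\log(1+\varepsilon/F)\,\partial_tF+O\big(\sigma^2H(t_{n+1})+\varepsilon\big).
$$
The remaining integral is $O(\sigma^{-1}\varepsilon)$, by (4.8), (F2) and the tail bound. By (F4) and $H(t_{n+1})\ge\varepsilon$, we have $H'(t)\le-c\sigma H(t_{n+1})$. Also, $\kappa\mathcal H(f^n)\lesssim\sigma^4H(t_{n+1})$ by (4.4). Substituting in (4.9),
$$
\mathcal H(z)-(1-\kappa\tau)\mathcal H(f^n)\le\tau\big(-c\sigma+O(\sigma^2)\big)H(t_{n+1})<0 .
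$$
Hence $z\in\mathcal A_n$.

**The case $t_n<1$.** Here $F_0\ne M$. By (F1), $x(t)=\|u(t)\|_{L^1}$ satisfies
$$
|x'|\le C\|u\|_{L^1_1}\le Cx(1+|\log x|)^{1/2}.
$$
By Osgood's criterion, $F(t)\ne M$ for $t\in[0,2]$. The functions
$$
I_b(t)=\int Q^+(F,F)\log(F+b)-\int\nu[F]F\log F
$$
are continuous on $[0,2]$. As $b\downarrow0$ they decrease to minus the entropy production, which lies in $[-\infty,0)$. By compactness, $I_b\le-c$ on $[0,2]$ for all small $b$.

Now $\int\log(F+\sigma)\,\partial_tF\le I_\sigma(t)$, and the quadrature error of this integral is $O(h/\sigma)$. Thus the right side of (4.9) is at most $\tau(-c+o(1))$. Since $\kappa\mathcal H(f^n)=o(1)$, we again get $z\in\mathcal A_n$. ∎

### 4.3. An admissible state near equilibrium

Near equilibrium, the dissipation of the exact solution no longer dominates the error. We use the entropy of the numerical solution to split $f^n-M$ into a part that is small relative to $M$ and a part that is quadratically small in $\ell^1$. This splitting is in the spirit of [2].

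**Lemma 4.5.** *Suppose that $Y_n\le\varepsilon^{4/5}$ and $H(t_{n+1})+\mathcal H(f^n)\lesssim\sigma^{-4}\varepsilon$. Then some $z\in\mathcal A_n$ satisfies (4.1) with $\varepsilon_*=\sigma^{-7}\varepsilon$.*

*Proof.* Let $g=f^n-M$, $a=\mathcal H(f^n)^{1/2}$ and $\nu=\nu[M]$. Let $\chi$ be the indicator of the nodes where $|g|\le\delta M$ and $M\ge a^2$. By (4.2),
$$
|\chi g|_M\le3a,\qquad\|(1-\chi)(|g|+M)\|_1\lesssim\delta^{-2}a^2. \tag{4.11}
$$
Note that $O(\delta^{-2}a)=o(1)$. With $\chi$ frozen, solve
$$
y'=\chi K\mathcal R(\chi y)-\nu y\quad\text{on }[t_n,t_{n+1}],\qquad y(t_n)=g .
$$

**Size of $y$.** Where $\chi=0$, we have $y=e^{-(t-t_n)\nu}g$, so $M+y\ge0$. By (3.9) and Gronwall's lemma, $|\chi(y-g)|_M\lesssim\tau a$. Hence
$$
|\chi y|_M\le4a,\qquad|K\mathcal R(\chi y)|\lesssim aM^{1/2}.
$$
Where $\chi=1$, we have $aM^{1/2}\le M$. There $|y-g|\lesssim\tau M$, and so $|y|\le2\delta M$. Since $(g,\varphi)_h=0$, (4.11) also gives
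$$
|(\chi y,\varphi)_h|=o(1)a,\qquad\|(1-\chi)K\mathcal R(\chi y)\|\lesssim\delta^{-1}a^2. \tag{4.12}
$$

**Entropy.** For $t>t_n$,
$$
\frac d{dt}\mathcal H(M+y)=(\log(1+y/M),y')_h .
$$
Where $\chi=1$, we have $|\log(1+y/M)-y/M|\le2\delta|y|/M$. By (3.9) and (4.12), these nodes contribute at most
$$
(\chi y/M,\mathcal L_h\chi y)_h+O(\delta a^2)\le-c|\chi y|_M^2+o(1)a^2.
$$
Where $\chi=0$, the summand is $-\nu y\log(1+y/M)$. By convexity, this is at most $-c$ times the entropy density. Using (4.2), we conclude that $\frac d{dt}\mathcal H(M+y)\le-c\,\mathcal H(M+y)+o(1)a^2$. Therefore
$$
\mathcal H(M+y(t_{n+1}))\le(1-c\tau)a^2. \tag{4.13}
$$

**Moments.** Write
$$
y'=\mathcal L_h(\chi y)-(1-\chi)K\mathcal R(\chi y)-\nu(1-\chi)y .
$$
Then (3.8), (4.11) and (4.12) show that $|(y(t_{n+1}),\varphi)_h|=o(1)\tau a$. By (4.11), $(\chi M,\varphi\varphi^T)_h\ge c\,\mathrm{Id}$. We may thus choose $\vartheta$ with $|\vartheta|\le C|(y(t_{n+1}),\varphi)_h|$ such that
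$$
z=M+y(t_{n+1})-\chi M\,\vartheta\cdot\varphi
$$
has the moments of $M$.

The last term acts only where $|y|\le2\delta M$. It preserves nonnegativity and changes the entropy by at most $C|\vartheta|(a+|\vartheta|)=o(1)\tau a^2$. Since $\kappa=o(1)$, (4.13) shows that $z\in\mathcal A_n$.

**Distance from the predictor.** By (4.11), (4.12) and the $L^2$ bound for $\mathcal R$,
$$
\mathcal L_hy-y'=K\mathcal R((1-\chi)y)+(1-\chi)K\mathcal R(\chi y)=O(\sigma^{-3/2}\delta^{-2}a^2)=O(\varepsilon_*).
$$
By (4.4), $\|u\|_{L^\infty}^2\lesssim\varepsilon_*$. With the tail bound and $\mathcal Ru=u+O(\varepsilon)$, this gives on the grid
$$
\partial_tu=\mathcal Lu+Q(u,u)=\mathcal L_hu+O(\varepsilon_*).
$$
It also gives $\|\mathcal L_h(t_n)-\mathcal L_h\|\lesssim\varepsilon_*^{1/2}\le\delta$ in operator norm.

Thus $y-u$ starts from $e^n$ and solves $(y-u)'=\mathcal L_h(y-u)+O(\varepsilon_*)$. Since $\|\mathcal L_h\|\lesssim1$ and $\tau\le\delta$,
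$$
M+y(t_{n+1})=F^{n+1}+e^n+\tau\mathcal L_h(t_n)e^n+\tau O(\delta Y_n+\varepsilon_*).
$$
By (3.15), this equals $\tilde f^{n+1}+\tau O(\delta Y_n+\varepsilon_*)$. Taking moments and using (3.16), we get a second bound for $\vartheta$:
$$
|\vartheta|\le C\tau L^{-1}X_n+\tau O(\delta Y_n+\varepsilon_*).
$$
Since $\|M\,\vartheta\cdot\varphi\|_w\le C|\vartheta|$, (4.1) follows. ∎

### 4.4. Proof of Theorem 4.1

Let $n_*$ be the first index with $H(t_{n_*+1})<\sigma^{-4}\varepsilon$.

We first show by induction that $Y_n\le\sigma^{-1}\varepsilon$ for $n\le n_*$. This holds for $n=0$ by (3.14). Suppose it holds up to some $n<n_*$. Lemmas 4.3 and 4.4, with (3.1) and (3.15), give (3.17) with $\varepsilon_*=\varepsilon$ at all steps up to $n$. Proposition 3.4 gives the bound at $n+1$.

By (4.4), $\mathcal H(f^{n_*})\lesssim\sigma^{-4}\varepsilon$. The continuous and discrete H-theorems now imply
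$$
H(t_{n+1})+\mathcal H(f^n)\lesssim\sigma^{-4}\varepsilon\qquad\text{for all }n\ge n_* .
$$
We continue the induction with the bound $Y_n\le\sigma^{-8}\varepsilon$, which is at most $\varepsilon^{4/5}$. Lemma 4.5 gives (3.17) with $\varepsilon_*=\sigma^{-7}\varepsilon$ at each step $n\ge n_*$, and the earlier steps also satisfy (3.17) with this larger $\varepsilon_*$. Proposition 3.4 closes the induction.

Hence $\|e^n\|_w\lesssim\sigma^{-8}\varepsilon$ for every $n$. For small $\varepsilon$ this gives $\|e^n\|_w\le\sigma^{-9}\varepsilon\le\varepsilon^{1-\eta}$. ∎

**Remark 4.1.** Fix any $p,\theta>0$. Take $\varepsilon=\tau^k+N^{-p}$, $L=C_0|\log\varepsilon|^{1/2}$ and $J\ge N^\theta$. For small $\varepsilon$, (3.4) holds with $s=\max\{1,2p,p/\theta\}$. This gives the estimate stated in the introduction, with no relation imposed between $\tau$ and $N$. For $J=\lceil N^\theta\rceil$, a collision evaluation costs at most $CN^{3+2\theta}\log N$ operations.

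## 5. Concluding remarks

For the homogeneous hard-sphere equation, one KKT correction per step makes the fast Fourier method nonnegative at the nodes, conservative and entropic. The corrected method retains spectral accuracy in velocity and, up to an arbitrarily small loss, the order of its time integrator. The error estimate holds on the whole time axis and accounts for velocity truncation, angular quadrature and time stepping. If $\kappa>0$, the numerical solution also converges to the sampled Maxwellian for every choice of the discretization parameters.

The proof assumes smooth data with Gaussian decay and an exact solution of (2.3). The threshold $\varepsilon_0$ is not explicit, and we report no numerical experiments. We have not determined whether the loss $\eta$ can be removed. Other collision kernels and the spatially inhomogeneous equation require further arguments.
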